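# Discrete Representations of Random Groups: The Rank One Case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G_w$ be the group with $r\geq2$ generators and one random relator $w$ of length $L$. We prove that the following hold with probability tending to one exponentially fast in $L$. Every discrete representation of $G_w$ in a fixed simple Lie group of rank one has virtually nilpotent image. Every homomorphism from $G_w$ to the fundamental group of any orientable 3-manifold has virtually solvable image. The discrete group, the 3-manifold and the homomorphism may all depend on $w$. The proof uses projection complexes to encode group elements by binary strings, and then counts the planar patterns in which these strings can cancel.

## 1 Introduction

Random presentations, introduced by Gromov [Gro] and by Arzhantseva and Olshanskii [AO], give a precise meaning to a typical finitely presented group. A basic question is in which Lie groups a typical group can be represented. When there are many relators, the answer is known [KL].

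**Theorem 1.1** (Kozma–Lubotzky). *Fix $n$ and $d>0$. With probability tending to one, every $n$-dimensional linear representation of a random group at density $d$ has finite image.*

This paper concerns the opposite extreme, a single relator. Let $\mathbf F$ be the free group on $x_1,\dots,x_r$, with $r\geq2$. Let $w$ be a uniformly random cyclically reduced word of length $L$, and put
$$G_w=\langle x_1,\dots,x_r\mid w\rangle .$$
An event holds *with overwhelming probability* if it fails with probability $O(e^{-cL})$ for some $c>0$.

Nothing like Theorem 1.1 holds for $G_w$. If $r\geq3$, a finite index subgroup of $G_w$ maps onto a non-abelian free group [BP]. Moreover, the equation $w=1$ imposes only $\dim H$ conditions on $r$ elements of a Lie group $H$. Conditionally on the Generalized Riemann Hypothesis, Becker, Breuillard and Varjú show that there are indeed positive dimensional families of Zariski dense representations in complex semisimple groups; see [BG].

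This leaves the question of whether any of these representations is *discrete*. We answer it in rank one, and more generally in pinched negative curvature.

**Theorem 1.2.** *Fix $r,n\geq2$ and $b\geq1$. With overwhelming probability the following holds. Let $\mathcal X$ be any complete simply connected Riemannian $n$-manifold with sectional curvatures in $[-b^2,-1]$, and let $\Gamma$ be any discrete group of isometries of $\mathcal X$. Then every homomorphism $G_w\to\Gamma$ has virtually nilpotent image.*

The group $\Gamma$ may have cusps, arbitrarily short geodesics and arbitrarily large finite subgroups. The homomorphism need not be injective, so the theorem also applies to presentations with further relators.

**Corollary 1.3.** *Let $H$ be a connected simple Lie group of real rank one with finite center. With overwhelming probability:*

1. *every homomorphism $G_w\to H$ with discrete image has virtually nilpotent image;*
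2. *for every imaginary quadratic field $K$, every homomorphism $G_w\to\mathrm{SL}_2(\mathcal O_K)$ has virtually nilpotent image.*

### 1.1 Three-manifolds and spaces of unbounded dimension

In dimension three no hypothesis on curvature is needed.

**Theorem 1.4.** *Fix $r\geq2$. With overwhelming probability, every homomorphism from $G_w$ to the fundamental group of any orientable 3-manifold has virtually solvable image.*

Here "solvable" cannot be replaced by "nilpotent". Suppose $r\geq3$, and let $G_w$ act on $\mathbf Q^2$ through an epimorphism onto $\mathbf Z$ and a hyperbolic matrix in $\mathrm{SL}_2(\mathbf Z)$. The cocycles have dimension at least $2r-2$, and the coboundaries have dimension $2$. An integral cocycle that is not a coboundary maps $G_w$ onto a finite index subgroup of the Sol lattice $\mathbf Z^2\rtimes\mathbf Z$.

The bounds on dimension and curvature in Theorem 1.2 can also be exchanged for a bound on the injectivity radius.

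**Theorem 1.5.** *Fix $r\geq2$ and $\epsilon>0$. With overwhelming probability the following holds. Let $\Gamma$ act isometrically on any complete CAT$(-1)$ space, so that every non-identity element moves every point by at least $\epsilon$. Then every homomorphism $G_w\to\Gamma$ has cyclic image.*

By a theorem of Brown [Bro], a typical $G_w$ is the fundamental group of a compact locally CAT$(-1)$ complex. Theorem 1.5 shows that the systole of every such complex must tend to zero with $L$.

### 1.2 Related works and further questions

For a *fixed* non-elementary action on a hyperbolic space, a random word is very likely to act non-trivially. Much more precise results are due to Maher and Tiozzo [MT] and to Gouëzel [Gou]. The difficulty here is that the action is chosen after the word. Among results with that order of quantifiers, Button [But, Prop. 4.2] shows that for $r=2$ the group $G_w$ typically does not embed in $\mathrm{GL}_2(\mathbf C)$. Wilkes [Wil] studies the virtually abelian quotients of random groups.

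We use two substantial geometric tools. One is the theory of projection complexes of Bestvina, Bromberg and Fujiwara [BBF], in the sharper form that they obtained with Sisto [BBFS]. The other is the work of Breuillard and Fujiwara [BrF] on short hyperbolic elements, which follows Besson, Courtois and Gallot [BCG].

Several ideas in §3 have precedents. Bestvina and Fujiwara [BeF] distinguish elements by varying exponents in a product. Calegari and Maher [CM] bound overlaps of random geodesics, and Gouëzel [Gou] resamples selected steps of a walk. Our codes resemble Heuer's letter-quasimorphisms [Heu]. Lemma 3.6 is a combinatorial analog of Olshanskii's lemmas on hyperbolic polygons [Ols].

We do not resolve the higher rank case. Can a typical $G_w$ have a discrete Zariski dense representation, or an Anosov representation, in $\mathrm{SL}_n(\mathbf R)$ with $n$ independent of $L$? We also do not know how quickly $n$ may grow with $L$ in Theorem 1.2.

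### 1.3 Overview of paper

We collect the results that we quote in §2. In §3 we define *controlled actions* of $\mathbf F$ and prove the key result, Theorem 3.2: a random word moves the base point in all controlled actions at once. In §4 we construct controlled actions from actions on CAT$(-1)$ spaces. The theorems above are deduced in §5.

### 1.4 Notation

Let $S=\{x_1^{\pm1},\dots,x_r^{\pm1}\}$. We write $S^M$ and $S^{\leq M}$ for the sets of words in $S$, not necessarily reduced, of length $M$ and of length at most $M$. The same symbol denotes a word and the element of $\mathbf F$ that it represents. The reduced length of $v\in\mathbf F$ is $|v|$. A finite sequence $\mathsf a$ has length $|\mathsf a|$ and reverse $\overline{\mathsf a}$. Substrings are always contiguous. All constants may depend on $r$.

## 2 Background

### 2.1 Projection systems

The following are the strong projection axioms of [BBFS], with constant normalized to one.

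**Definition 2.1.** A *projection system* is a set $\mathbf Y$ with functions $d_Y:(\mathbf Y\setminus\{Y\})^2\to[0,\infty)$, for $Y\in\mathbf Y$. Each $d_Y$ is symmetric and satisfies the triangle inequality, and:

- **(S1)** $d_Y(X,X)\leq1$;
- **(S2)** if $d_Y(X,Z)>1$, then $d_Z(X,W)=d_Z(Y,W)$ for all $W\neq Z$;
- **(S3)** given $X$ and $Z$, only finitely many $Y$ have $d_Y(X,Z)>1$.

Taking $W=Y$ in (S2) and using (S1) gives
$$d_Y(X,Z)>1\quad\Longrightarrow\quad X\neq Z\ \text{ and }\ d_Z(X,Y)\leq1.\tag{2.1}$$
Let $P(X,Z)$ be the finite set of $Y\neq X,Z$ with $d_Y(X,Z)>10$. It is empty if $X=Z$.

**Proposition 2.2** ([BBFS, Lem. 2.2, Prop. 2.3, Lem. 2.4, Cor. 2.5, Lem. 3.6]).

*(a) There is a total order on $P(X,Z)$ such that, for distinct $Y,Y'$,*
$$Y<Y'\iff d_Y(X,Y')>1\iff d_Y(Y',Z)\leq1 .$$
*We view $P(X,Z)$ as a sequence. Its reverse is $P(Z,X)$.*

*(b) If $Y\in P(X,Z)$, then $P(X,Z)$ is the concatenation $P(X,Y)\,Y\,P(Y,Z)$. If $Y'$ comes before $Y$ and $Y''$ comes after $Y$ in the sequence $X\,P(X,Z)\,Z$, then $d_Y(Y',Y'')=d_Y(X,Z)$.*

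*(c) Suppose that consecutive terms of $Y_0,\dots,Y_{T+1}$ are distinct, and that $d_{Y_i}(Y_{i-1},Y_{i+1})>10$ for $1\leq i\leq T$. Then $Y_1,\dots,Y_T$ appear in this order in $P(Y_0,Y_{T+1})$.*

*(d) For any $X,Y,Z$, the sequence $P(X,Z)$ consists of an initial segment of $P(X,Y)$, then at most two terms, then a terminal segment of $P(Y,Z)$.*

Projection systems are obtained from the next result, by dividing by $11\theta$.

**Theorem 2.3** ([BBFS, Thm. 4.1]). *Let $\mathbf Y$ be a family of metric spaces with non-empty subsets $\pi_Y(X)\subset Y$ for $X\neq Y$, all preserved by a group action. Put $d^\pi_Y(X,Z)=\operatorname{diam}(\pi_Y(X)\cup\pi_Y(Z))$. Suppose that for some $\theta>0$:*

- **(P0)** $d^\pi_Y(X,X)\leq\theta$;
- **(P1)** *if $d^\pi_Y(X,Z)>\theta$, then $d^\pi_X(Y,Z)\leq\theta$;*
- **(P2)** *given $X$ and $Z$, only finitely many $Y$ have $d^\pi_Y(X,Z)>\theta$.*

*Then there are invariant functions $d'_Y$ with $|d'_Y-d^\pi_Y|\leq2\theta$ such that the functions $d'_Y/(11\theta)$ form a projection system.*

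### 2.2 CAT(−1) spaces

Let $\mathcal X$ be a complete CAT$(-1)$ space; see [BH]. The nearest point projection $\pi_A$ onto a geodesic line $A$ is 1-Lipschitz, and the distance to $A$ is a convex function. We use two standard comparison facts.

- **(H1)** There is an absolute constant $\delta\geq1$ such that if $d(\pi_Ax,\pi_Ay)>\delta$, then $[x,y]$ passes within $\delta$ of both $\pi_Ax$ and $\pi_Ay$.
- **(H2)** For each $\eta>0$ there is $R(\eta)$ with the following property. If $A,A'$ are lines and $\operatorname{diam}\pi_A(A')>2t_0+R(\eta)$, then they have unit speed parametrizations with $d(A(t),A'(t))<\eta$ for $|t|\leq t_0$.

The second follows from the first, because two long segments with nearby endpoints are exponentially close away from their ends.

An isometry $g$ is *hyperbolic* if $\ell(g)=\lim_j d(x,g^jx)/j$ is positive. It then translates a unique line, its *axis*, by $\ell(g)$. The axis lies in every non-empty closed convex $g$-invariant set. For a finite set $\Sigma$ of isometries put
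$$D(\Sigma)=\inf_{x\in\mathcal X}\ \max_{s\in\Sigma}\ d(x,sx).$$

**Theorem 2.4** ([BrF, Lem. 1.7, Thm. 1.4]). *Let $\Sigma$ be a finite symmetric set of isometries of $\mathcal X$ containing the identity. Then $D(\Sigma^j)\geq\frac12\sqrt j\,D(\Sigma)$ for all $j\geq1$. Moreover, some $g\in\Sigma^2$ has $\ell(g)\geq D(\Sigma)-K_0$, where $K_0$ is an absolute constant.*

### 2.3 Discrete groups in pinched curvature

Let $\mathcal X$ and $\Gamma$ be as in Theorem 1.2. The following facts can be found in [BGS] and [Bow, §3]. The first is the Margulis lemma.

- **(D1)** There is $\epsilon(n,b)>0$ such that the elements of $\Gamma$ moving a given point by less than $\epsilon(n,b)$ generate a virtually nilpotent group.
- **(D2)** The limit set of an infinite virtually nilpotent subgroup of $\Gamma$ has one or two points. Its infinite subgroups all have the same limit set.
- **(D3)** Two hyperbolic elements of $\Gamma$ with a common fixed point at infinity have the same axis.
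- **(D4)** The fixed set of a finite subgroup of $\Gamma$ is a non-empty, connected, complete, totally geodesic submanifold.

### 2.4 Three-manifolds

Actions on simplicial trees are assumed to have no edge inversions. An action is *4-acylindrical* if only the identity fixes a segment of length greater than $4$ pointwise.

Let $\mathcal M$ be a closed orientable 3-manifold. The prime decomposition gives an action of $\pi_1\mathcal M$ on a tree with trivial edge stabilizers. The non-trivial vertex stabilizers are the fundamental groups of the prime summands.

If $\mathcal M$ is irreducible and is not finitely covered by a torus bundle, then the action of $\pi_1\mathcal M$ on its JSJ tree is 4-acylindrical [WZ, Lem. 2.4]. By geometrization, each vertex stabilizer is a discrete group of isometries of $\mathbf H^3$ or the fundamental group of a Seifert fibered manifold. A group of the second kind has a cyclic normal subgroup whose quotient is virtually abelian or a discrete group of isometries of $\mathbf H^2$. See [AFW] for these facts.

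## 3 Combinatorial counting

### 3.1 Setup and motivation

**Definition 3.1.** Let $N\geq1$ be an integer. Let $\mathbf F$ act on a projection system $\mathbf Y$, preserving the functions $d_Y$, and let $o\in\mathbf Y$ be a base point. The action is *$N$-controlled* if there are $u\in\mathbf F$ with $|u|\leq N$, a number $\tau\geq100$ and a function $p:\mathbf Y\setminus\{o\}\to\mathbf R$ such that:

- **(C1)** $uo=o$, and $ho\neq o$ for some $h\in S$;
- **(C2)** $p(uX)=p(X)+\tau$ and $\big|d_o(X,Z)-|p(X)-p(Z)|\big|\leq1$ for all $X,Z\neq o$;
- **(C3)** if $s\in S$ and $so\neq o$, then $|p(so)|\leq1$ and $P(o,so)$ is empty.

Let $\mathcal E_N$ be the set of elements of $\mathbf F$ that fix the base point of at least one $N$-controlled action.

In the applications, $o$ is the axis of $u$, the set $\mathbf Y$ consists of its translates, and $p$ is a coordinate on $o$. The main result of this section is the following.

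**Theorem 3.2.** *For every $N$ there are $C,c>0$ such that, for all $L$, the proportion of reduced words of length $L$ that lie in $\mathcal E_N$ is at most $Ce^{-cL}$.*

There are infinitely many actions, so we cannot take a union bound over them. Passing to a limit of actions does not help directly either, since a relation of length $L$ disappears as $L\to\infty$.

Instead we cut the word into $m$ blocks of bounded length $M$. Each action assigns a binary string to each block, and it can do so in only boundedly many ways. If the word fixes $o$, these strings must cancel against each other in a planar pattern. The number of patterns is exponential in $m$, with a base independent of $M$. On the other hand, each cancellation becomes very unlikely when $M$ is large.

In §§3.2–3.4 we fix an $N$-controlled action, together with $u,h,\tau,p$.

### 3.2 Codes

Give a term $Y$ of $P(X,Z)$ the label $1$ if $d_Y(X,Z)\leq2\tau$, and the label $3$ otherwise. By Proposition 2.2(b), the label is determined by $Y$ and its two neighbors in the sequence $X\,P(X,Z)\,Z$.

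The *code* $\lambda(v)$ of $v\in\mathbf F$ is the string of labels of $P(o,vo)$. It is empty if $vo=o$. By (C3) and Proposition 2.2(d),
$$|\lambda(v)|\leq2|v|.\tag{3.1}$$

**Lemma 3.3.** *For all $v,v'\in\mathbf F$ there are factorizations*
$$\lambda(v)=\mathsf a\,\mathsf e\,\overline{\mathsf b},\qquad \lambda(v')=\mathsf b\,\mathsf e'\,\mathsf c,\qquad \lambda(vv')=\mathsf a\,\mathsf e''\,\mathsf c$$
*in which $\mathsf e,\mathsf e',\mathsf e''$ have length at most $4$.*

*Proof.* Put $X=o$, $Y=vo$ and $Z=vv'o$. The three codes are the strings of labels of $P(X,Y)$, $P(Y,Z)$ and $P(X,Z)$. The claim is clear if two of the points coincide, so assume they are distinct.

Let $a_X$ be the length of the longest common initial segment of $P(X,Y)$ and $P(X,Z)$. Define $a_Y$ and $a_Z$ in the same way. We claim that
$$a_X+a_Z-1\leq|P(X,Z)|\leq a_X+a_Z+2 .\tag{3.2}$$
The upper bound is Proposition 2.2(d). If the lower bound failed, two terms $W<W'$ of $P(X,Z)$ would occur in this order in both $P(X,Y)$ and $P(Y,Z)$. By Proposition 2.2(a), the first occurrence gives $d_W(W',Y)\leq1$ and the second gives $d_W(Y,W')>1$. This is impossible, so (3.2) holds. It holds for the other two sides by symmetry.

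Remove the last term from each of the three common segments that is non-empty. A remaining term has the same neighbors, and so the same label, on both sides that share it. By (3.2), the two shortened segments on any side are disjoint and omit at most four of its terms. Their labels give $\mathsf a$, $\mathsf b$ and $\mathsf c$. ∎

### 3.3 The code of a random block

Let $\mathbf C=\{X\in\mathbf Y\setminus\{o\}:|p(X)|\leq3\}$. It contains $ho$ and $h^{-1}o$.

**Lemma 3.4.** *Let $s\in\{h,h^{-1}\}$ and $X\in\mathbf Y$. Then $su^aX\in\mathbf C$ for all but at most one $a\in\mathbf Z$. If $X\in\mathbf C$, this holds for all $a\neq0$.*

*Proof.* If $X=o$, then $su^aX=so\in\mathbf C$. Suppose that $X\neq o$ and $|p(X)+a\tau|>3$. By (C2) and (C3), $d_o(u^aX,s^{-1}o)>1$. Applying (2.1) and translating by $s$, we obtain $su^aX\neq o$ and $d_o(su^aX,so)\leq1$. Hence $|p(su^aX)|\leq3$.

Finally, at most one $a$ satisfies $|p(X)+a\tau|\leq3$, and this $a$ is zero when $X\in\mathbf C$. ∎

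Let $a_1,\dots,a_J$ be independent and uniform on $\{1,3\}$, or independent and uniform on $\{-1,-3\}$. Applying the lemma to one factor at a time, from the right, gives
$$\mathbb P\big(su^{a_1}su^{a_2}\cdots su^{a_J}X\notin\mathbf C\big)\leq2^{-J}\qquad\text{for every }X\in\mathbf Y.\tag{3.3}$$

**Proposition 3.5.** *For every $\varepsilon>0$ there is $M$, depending only on $r,N,\varepsilon$, such that each $N$-controlled action admits a set $\mathcal R\subset S^M\times S^{\leq M}$ with the following properties.*

- **(R1)** *For each $U\in S^{\leq M}$, a uniformly random $V\in S^M$ satisfies $(V,U)\in\mathcal R$ with probability at most $\varepsilon$.*
- **(R2)** *Let $V\in S^M$, and let $\mathcal U\subset S^{\leq M}$ be non-empty. Suppose that $\lambda(V)$ is a concatenation of at most $72$ strings, each of which has length one or is the reverse of a substring of $\lambda(U)$ for some $U\in\mathcal U$. Then $(V,U)\in\mathcal R$ for some $U\in\mathcal U$.*

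*Proof.* Let $J$ be a large integer, to be chosen at the end, and put
$$k=72\lceil24N\log_2(2r)+1\rceil,\quad T=kJ,\quad \nu=12NJ,\quad q=(2r)^{2\nu},\quad M=kq\nu .$$
Then $T/72$ is an integer greater than one, and
$$2^{T/72}\geq q\,2^J.\tag{3.4}$$

*Markers.* A *marker* is a word
$$u^{a_1}h\,u^{a_2}h\cdots h\,u^{a_{3J}},\qquad a_i\in\{1,3\},$$
where we spell $u^1$ as $uuu^{-1}$ and $u^3$ as $uuu$, without reducing. There are $2^{3J}$ distinct markers, all of the same length $\nu'\leq\nu$. Write a marker as $\alpha\kappa\beta$, where
$$\alpha=u^{a_1}h\cdots u^{a_J}h,\qquad \kappa=u^{a_{J+1}}h\cdots h\,u^{a_{2J}},\qquad \beta=hu^{a_{2J+1}}\cdots hu^{a_{3J}}.$$

Divide the first $kq\nu'$ letters of a uniformly random $V\in S^M$ into $k$ windows, each made of $q$ slots of length $\nu'$. The probability that no slot of a given window holds a marker is at most $(1-(2r)^{-\nu})^q\leq2^{-J}$.

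Suppose that every window has a marker in some slot, and select the first such slot in each window. Conditionally on the selected slots and all letters outside them, the selected markers $\alpha_j\kappa_j\beta_j$, for $1\leq j\leq k$, are independent and uniform. Write
$$V=G_0\,\kappa_1\,G_1\,\kappa_2\cdots\kappa_k\,G_k .$$
Thus $G_j$ begins with $\beta_j$ if $j\geq1$, and ends with $\alpha_{j+1}$ if $j<k$.

Call $V$ *good* if every window has a selected slot, $G_jo\in\mathbf C$ for $1\leq j\leq k$, and $G_j^{-1}o\in\mathbf C$ for $0\leq j<k$. Apply (3.3) to $\beta_j$ or to $\alpha_{j+1}^{-1}$, conditionally on everything else. Each of these $2k$ conditions then fails with probability at most $2^{-J}$. Therefore
$$\mathbb P(V\text{ is not good})\leq3k\,2^{-J}.\tag{3.5}$$

*Reading the exponents.* Now condition also on all the $\alpha_j$ and $\beta_j$. This decides whether $V$ is good, and we suppose that it is. Expanding the $\kappa_j$ gives
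$$V=g_0u^{c_1}g_1u^{c_2}\cdots u^{c_T}g_T .$$
Here the $g_i$ are fixed, each being $h$ or one of the $G_j$. We have $g_io\in\mathbf C$ for $i\geq1$ and $g_i^{-1}o\in\mathbf C$ for $i<T$. The $c_i$ are still independent and uniform on $\{1,3\}$.

Put $Y_0=o$ and $Y_i=g_0u^{c_1}\cdots u^{c_{i-1}}g_{i-1}o$ for $1\leq i\leq T+1$. Consecutive terms are distinct, and $Y_{T+1}=Vo$. For $1\leq i\leq T$,
$$d_{Y_i}(Y_{i-1},Y_{i+1})=d_o(g_{i-1}^{-1}o,\ u^{c_i}g_io),$$
which is within $7$ of $c_i\tau$ by (C2). By Proposition 2.2(b) and (c),
$$P(o,Vo)=P(Y_0,Y_1)\,Y_1\,P(Y_1,Y_2)\,Y_2\cdots Y_T\,P(Y_T,Y_{T+1}),$$
and the label of $Y_i$ is $c_i$.

Since $u$ fixes $o$, the sequence $P(Y_i,Y_{i+1})$ is a translate of $P(o,g_io)$. Hence the positions of $Y_1,\dots,Y_T$ in $P(o,Vo)$ do not depend on the $c_i$. We call them the *marked positions* of $\lambda(V)$. Under our conditioning, they are fixed positions carrying independent uniform labels.

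*The relation.* Put $(V,U)$ in $\mathcal R$ if $V$ is not good. Also put it in $\mathcal R$ if $V$ is good and some substring of $\lambda(V)$ containing at least $T/72$ marked positions is the reverse of a substring of $\lambda(U)$.

To check (R2) we may assume that $V$ is good. One of the at most $72$ strings contains at least $T/72>1$ marked positions. It does not have length one, so it gives the required $U$.

To check (R1), fix $U$ and condition as above, with $V$ good. There are at most $T$ choices for the first marked position in the substring. By (3.1), there are at most $2M$ choices for the corresponding position in $\lambda(U)$. These choices prescribe $T/72$ of the $c_i$. By (3.4) and (3.5),
$$\mathbb P\big((V,U)\in\mathcal R\big)\leq3k\,2^{-J}+2MT\,2^{-T/72}\leq(3k+24k^2NJ^2)\,2^{-J}.$$
This is at most $\varepsilon$ for a value of $J$ depending only on $r,N,\varepsilon$. ∎

### 3.4 Planar cancellation

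A simple graph on $\{1,\dots,m\}$ is *non-crossing* if it has no edges $\{i,j\}$ and $\{i',j'\}$ with $i<i'<j<j'$. For $m\geq3$, such a graph is contained in a triangulation of a convex $m$-gon. There are at most $4^m$ triangulations, each with $2m-3$ edges. So there are at most $16^m$ non-crossing graphs.

**Lemma 3.6.** *Suppose that $v_1\cdots v_m$ fixes $o$. Then there is a non-crossing graph on $\{1,\dots,m\}$, and a way of cutting $\lambda(v_1),\dots,\lambda(v_m)$ into at most $18m$ pieces in total, with the following property. Each piece of $\lambda(v_i)$ has length one, or is the reverse of a substring of $\lambda(v_j)$ for a neighbor $j$ of $i$.*

*Proof.* We compute $\lambda(v_1\cdots v_j)$ for $j=1,\dots,m$ in turn, starting from the empty string. At step $j$, Lemma 3.3 gives
$$\lambda(v_1\cdots v_{j-1})=\mathsf a\,\mathsf e\,\overline{\mathsf b},\qquad\lambda(v_j)=\mathsf b\,\mathsf e'\,\mathsf c,\qquad\lambda(v_1\cdots v_j)=\mathsf a\,\mathsf e''\,\mathsf c .$$

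We keep the current string divided into segments. At step $j$ we delete $\mathsf e\,\overline{\mathsf b}$, shortening or removing the segments that it meets. We then append $\mathsf e''$ as an *auxiliary* segment and $\mathsf c$ as a segment of *index* $j$, omitting empty segments. A segment of index $i$ is always a substring of $\lambda(v_i)$, and the indices increase strictly from left to right.

Suppose that at step $j$ a segment of index $i$ meets $\overline{\mathsf b}$. We then draw the edge $\{i,j\}$. We make the intersection a piece of $\lambda(v_i)$, and its mirror image in $\mathsf b$ a piece of $\lambda(v_j)$. All segments of index $i'$ with $i<i'<j$ are gone after this step. So there is no edge $\{i',j'\}$ with $j'>j$, and the graph is non-crossing.

At most $2m$ segments are ever created. At each step, all but at most one of the segments meeting $\overline{\mathsf b}$ are removed. Hence there are at most $3m$ edges, and we have made at most $6m$ pieces.

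The final string is empty, so everything appended is eventually deleted. Consequently a position of some $\lambda(v_i)$ that is not yet in a piece is of one of three kinds: it lies in some $\mathsf e'$, it was deleted as part of some $\mathsf e$, or it is the mirror image of an auxiliary position. There are at most $4m$ positions of each kind. Making each of them a piece gives at most $18m$ pieces. ∎

### 3.5 Proof of Theorem 3.2

Take $\varepsilon=2^{-15}$, and let $M$ be given by Proposition 3.5. We first consider a uniformly random word $Z_t\in S^t$. Write $Z_t=V_1\cdots V_m$, where $m=\lceil t/M\rceil$ and all blocks except possibly the last have length $M$. The blocks are independent. We may assume that $m\geq12$.

Suppose that $Z_t$ fixes the base point of some $N$-controlled action, and let $\mathcal R$ be a set provided for that action by Proposition 3.5. Apply Lemma 3.6 to the blocks, and add all edges $\{i,i+1\}$ to the graph. It remains non-crossing, and now has no isolated vertex.

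At most $m/4$ of the codes are cut into more than $72$ pieces. By (R2), at least $3m/4-1$ indices $i<m$ have a neighbor $j(i)$ with
$$(V_i,V_{j(i)})\in\mathcal R.\tag{3.6}$$
Among these indices there is a set $I$ of size at least $m/3$ on which either always $j(i)<i$, or always $j(i)>i$.

We now forget the action and take a union bound over $\mathcal R$, $I$ and the function $j$ on $I$. The number of subsets $\mathcal R\subset S^M\times S^{\leq M}$ satisfying (R1) is a constant $C_1=C_1(r,N)$. The pair $(I,j)$ is determined by the non-crossing graph with edges $\{i,j(i)\}$, $i\in I$, together with the direction of the inequality. So it has at most $2\cdot16^m$ possible values.

Fix these data. Reveal the blocks in increasing order if $j(i)<i$, and in decreasing order otherwise. For $i\in I$, the block $V_{j(i)}$ is known when $V_i$ is revealed. By (R1), the conditional probability of (3.6) is at most $\varepsilon$. Therefore
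$$\mathbb P(Z_t\in\mathcal E_N)\leq2C_1\,16^m\,\varepsilon^{m/3}\leq2C_1\,2^{-t/M}.\tag{3.7}$$

Finally, view $(Z_t)$ as the simple random walk on $\mathbf F$. It almost surely reaches the sphere of radius $L$. The first visit occurs at a time $t\geq L$, and by symmetry its location is uniform on the sphere. The proportion of the sphere lying in $\mathcal E_N$ is thus at most $\sum_{t\geq L}\mathbb P(Z_t\in\mathcal E_N)$. This is exponentially small by (3.7). ∎

## 4 Geometry

Throughout this section $\mathbf F$ acts by isometries on a complete CAT$(-1)$ space $\mathcal X$.

### 4.1 Construction of controlled actions from axes

**Proposition 4.1.** *Let $g\in\mathbf F$ act hyperbolically, with axis $A$ and translation length $\ell\geq1$. Let $B\geq1$, and suppose that:*

1. *$A$ is not $\mathbf F$-invariant;*
2. *$\operatorname{diam}\pi_A(A')\leq B\ell$ for every translate $A'\neq A$ of $A$;*
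3. *some $z\in A$ satisfies $d(z,sz)\leq B\ell$ for all $s\in S$.*

*Then the stabilizer of $A$ is contained in $\mathcal E_N$, where $N$ depends only on $B$ and an upper bound for $|g|$.*

*Proof.* Let $\mathbf Y$ be the set of translates of $A$, with nearest point projections. Put $\Delta=B\ell+\delta$ and $\theta=20\Delta$. We check the hypotheses of Theorem 2.3. Property (P0) follows from (2).

For (P1), suppose that $d^\pi_Y(X,Z)>\theta$. Take $y\in Z$ and let $x=\pi_Xy$. Then $d(\pi_Yx,\pi_Yy)>\theta-2B\ell>\delta$. By (H1), some point of $[x,y]$ is within $\delta$ of $Y$. All of $[x,y]$ projects to $x$ under $\pi_X$, so $\pi_X(Y)$ contains a point within $\delta$ of $x\in\pi_X(Z)$. Hence $d^\pi_X(Y,Z)\leq2B\ell+\delta\leq\theta$.

For (P2), fix $x\in X$ and $y\in Z$. If $d^\pi_Y(X,Z)>\theta$, then by (H1) and convexity, $[x,y]$ has a subsegment of length $16\Delta$ within distance $\delta$ of $Y$. A point within $\delta$ of two distinct lines $Y,Y'\in\mathbf Y$ is within $2\delta$ of $\pi_Y(Y')$. So the subsegments belonging to distinct lines overlap in length at most $B\ell+4\delta\leq4\Delta$. There are therefore finitely many of them.

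Theorem 2.3 now makes $\mathbf Y$ an $\mathbf F$-invariant projection system, with
$$\Big|d_Y-\frac{d_Y^\pi}{11\theta}\Big|\leq\frac2{11}.$$
Take $o=A$. Identify $A$ isometrically with $\mathbf R$ so that $z=0$ and $g$ adds $\ell$. Put
$$p(X)=\frac{\inf\pi_A(X)}{11\theta},\qquad e=\Big\lceil\frac{1100\,\theta}{\ell}\Big\rceil,\qquad u=g^e,\qquad\tau=\frac{e\ell}{11\theta}\geq100 .$$
Since $\theta/\ell\leq20(B+\delta)$, the length of $u$ is bounded in terms of $B$ and $|g|$.

Condition (C1) follows from (1), and (C2) follows from (2). Suppose that $s\in S$ and $sA\neq A$. The points $z\in A$ and $sz\in sA$ are at distance at most $B\ell$. Thus $d^\pi_Y(A,sA)\leq3B\ell$ for every $Y\neq A,sA$, and $\pi_A(sA)$ lies within $2B\ell$ of $z$. This gives (C3). ∎

### 4.2 A short hyperbolic element

**Lemma 4.2.** *Suppose that $D(S)\geq\epsilon>0$. Then there is a hyperbolic $g\in\mathbf F$ with $\ell(g)\geq1$ that satisfies hypothesis (3) of Proposition 4.1, where $|g|$ and $B$ are bounded in terms of $\epsilon$ only.*

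*Proof.* Write $D=D(S)$. Choose $j=j(\epsilon)$ with $\frac12\sqrt j\geq1+(1+K_0)/\epsilon$. Apply the first part of Theorem 2.4 to $\Sigma=S\cup\{1\}$, and the second part to $\Sigma^j$. This gives $g$ with $|g|\leq2j$ and $\ell=\ell(g)\geq D+1$.

Choose $x$ with $d(x,sx)\leq2D$ for all $s\in S$, and let $z$ be its projection to the axis of $g$. Put $i=\lceil\delta\rceil+1$. The projections of $x$ and $g^ix$ are more than $\delta$ apart, so (H1) gives
$$d(x,z)\leq d(x,g^ix)+\delta\leq4ijD+\delta .$$
Hence $d(z,sz)\leq2D+2(4ijD+\delta)\leq(2+8ij+2\delta)\,\ell$. ∎

### 4.3 Overlaps of axes

This is where discreteness is used.

**Proposition 4.3.** *Let $\rho:\mathbf F\to\Gamma$ be surjective. Suppose that one of the following holds.*

*(i) $\Gamma$ is a discrete group as in Theorem 1.2, and is not virtually nilpotent.*

*(ii) $\Gamma$ acts as in Theorem 1.5, and is not cyclic.*

*(iii) $\Gamma$ acts 4-acylindrically on a simplicial tree with no fixed vertex, and is not virtually cyclic.*

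*Then $\ker\rho\subset\mathcal E_N$. The integer $N$ depends only on $n,b$ in case (i), depends only on $\epsilon$ in case (ii), and is absolute in case (iii).*

*Proof.* In each case $\mathbf F$ acts through $\rho$ on a complete CAT$(-1)$ space; in case (iii) we give every edge length one. Put $\epsilon=\epsilon(n,b)$ in case (i), and $\epsilon=\frac12$ in case (iii).

We have $D(S)\geq\epsilon$. In case (i) this follows from (D1), and in case (ii) it is immediate. In case (iii), some product of at most two generators is hyperbolic [Ser, §I.6.5], with translation length at least one.

Let $g$ be given by Lemma 4.2, with axis $A$ and translation length $\ell\geq1$. We also write $g$ for its image in $\Gamma$. Since $\ker\rho$ stabilizes $A$, it remains to check hypotheses (1) and (2) of Proposition 4.1.

Suppose that $\Gamma$ preserves $A$. In case (i) it acts properly on a line, and in case (iii) it acts faithfully on a simplicial line. In both cases it is virtually cyclic. In case (ii) it is a discrete group of translations of a line, so it is cyclic. These possibilities are excluded, which proves (1).

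Now let $A'$ be a translate of $A$. We show that if $\operatorname{diam}\pi_A(A')$ exceeds a suitable multiple of $\ell$, then $A'=A$.

*Case (i).* Put $t_0=(n+2)\ell$, and suppose that the diameter exceeds $2t_0+R(\epsilon/2)$. Parametrize the two lines as in (H2). After reversing both if necessary, $gA(t)=A(t+\ell)$. Some conjugate $g'$ of $g$ or $g^{-1}$ satisfies $g'A'(t)=A'(t+\ell)$. Put $f=g^{-1}g'$. If $t$ and $t+\ell$ lie in $[-t_0,t_0]$, then
$$d(fA(t),A(t))\leq d(A(t),A'(t))+d(A'(t+\ell),A(t+\ell))<\epsilon.\tag{4.1}$$

Let $H_i$ be generated by $f,gfg^{-1},\dots,g^ifg^{-i}$. By (4.1), the generators of $H_{n+2}$ move $A(0)$ by less than $\epsilon$. So $H_{n+2}$ is virtually nilpotent by (D1).

Suppose first that $H_{n+1}$ is infinite. Both $H_{n+1}$ and $gH_{n+1}g^{-1}$ lie in $H_{n+2}$. By (D2) they have the same limit set, which has one or two points. This set is preserved by $g$ and $f$, and hence by $g'$. A finite invariant set of a hyperbolic isometry consists of fixed points. So $g$ and $g'$ have a common fixed point at infinity, and $A'=A$ by (D3).

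Suppose instead that $H_{n+1}$ is finite. By (D4), the fixed sets $\mathcal X_0\supset\dots\supset\mathcal X_{n+1}$ of $H_0,\dots,H_{n+1}$ are connected complete totally geodesic submanifolds. Two consecutive ones have the same dimension, so $\mathcal X_i=\mathcal X_{i+1}$ for some $i\leq n$. Since $gH_ig^{-1}\leq H_{i+1}$, we get $\mathcal X_i\subset g\mathcal X_i$, and comparing dimensions gives $\mathcal X_i=g\mathcal X_i$. Therefore $A\subset\mathcal X_i$, and $f$ fixes $A$ pointwise. Then $g'=gf$ translates $A$, so again $A'=A$.

As $\ell\geq1$, this proves (2) with $B=2n+4+R(\epsilon/2)$.

*Case (ii).* Argue in the same way with $t_0=\ell$. Now (4.1) forces $f=1$, so $A'=A$.

*Case (iii).* If the diameter exceeds $\ell+4$, then $A\cap A'$ has length greater than $\ell+4$. Choose a conjugate $g'$ of $g^{\pm1}$ with axis $A'$ that translates in the same direction as $g$ along the intersection. Then $g^{-1}g'$ fixes a segment of length greater than $4$. So $g'=g$ and $A'=A$. ∎

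## 5 Proof of main theorems

At least half of the reduced words of length $L$ are cyclically reduced. By Theorem 3.2, for each fixed $N$ we therefore have $w\notin\mathcal E_N$ with overwhelming probability. A homomorphism from $G_w$ is the same as a homomorphism $\rho$ from $\mathbf F$ with $w\in\ker\rho$.

### 5.1 Proof of Theorems 1.2 and 1.5

The hypotheses on $\Gamma$ pass to the subgroup $\rho(\mathbf F)$. Let $N$ be given by case (i) or case (ii) of Proposition 4.3. If $w\notin\mathcal E_N$ and $\rho(w)=1$, that proposition shows that $\rho(\mathbf F)$ is virtually nilpotent or cyclic, respectively. ∎

### 5.2 Proof of Corollary 1.3

The group $H$ acts properly, with finite central kernel, on its symmetric space. After rescaling, this space has sectional curvatures in $[-4,-1]$. So (1) follows from Theorem 1.2. Part (2) follows from the case $H=\mathrm{SL}_2(\mathbf C)$, in which every $\mathrm{SL}_2(\mathcal O_K)$ is discrete. ∎

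### 5.3 Proof of Theorem 1.4

The sets $\mathcal E_N$ increase with $N$. Choose $N$ large enough for case (iii) of Proposition 4.3, and for case (i) with $n\in\{2,3\}$ and $b=1$. Assume that $w\notin\mathcal E_N$. Let $\Gamma$ be the image of $G_w$ in the fundamental group of an orientable 3-manifold, and suppose for a contradiction that $\Gamma$ is not virtually solvable.

By Scott's core theorem [Sco], applied to the cover corresponding to $\Gamma$, this group is the fundamental group of a compact orientable 3-manifold. A compact manifold with boundary is a retract of its double. So $\Gamma\leq\pi_1\mathcal M$ for some closed orientable $\mathcal M$.

By Proposition 4.3(iii), $\Gamma$ fixes a vertex of the tree of the prime decomposition. We may thus assume that $\mathcal M$ is prime. Since $\Gamma$ is not virtually solvable, $\mathcal M$ is irreducible and is not finitely covered by a torus bundle. Applying Proposition 4.3(iii) again, we find that $\Gamma$ fixes a vertex of the JSJ tree.

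If this vertex is hyperbolic, then $\Gamma$ is virtually nilpotent by Proposition 4.3(i). If it is Seifert fibered, then $\Gamma$ has a cyclic normal subgroup whose quotient is virtually abelian or a discrete group of isometries of $\mathbf H^2$. This quotient is again an image of $G_w$, so it is virtually nilpotent by Proposition 4.3(i). In both cases $\Gamma$ is virtually solvable, a contradiction. ∎

## References

Numbered statements in [BBFS] and [BrF] refer to the arXiv versions.

[AFW] M. Aschenbrenner, S. Friedl, H. Wilton, *3-manifold groups*, European Mathematical Society, 2015.

[AO] G. Arzhantseva, A. Olshanskii, The class of groups all of whose subgroups with lesser number of generators are free is generic, *Math. Notes* 59 (1996).

[BBF] M. Bestvina, K. Bromberg, K. Fujiwara, Constructing group actions on quasi-trees and applications to mapping class groups, *Publ. Math. IHÉS* 122 (2015).

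[BBFS] M. Bestvina, K. Bromberg, K. Fujiwara, A. Sisto, Acylindrical actions on projection complexes, *Enseign. Math.* 65 (2019); arXiv:1711.08722.

[BCG] G. Besson, G. Courtois, S. Gallot, Uniform growth of groups acting on Cartan–Hadamard spaces, *J. Eur. Math. Soc.* 13 (2011).

[BeF] M. Bestvina, K. Fujiwara, Bounded cohomology of subgroups of mapping class groups, *Geom. Topol.* 6 (2002).

[BG] E. Breuillard, I. Glazer, Word maps and random words, arXiv:2502.00417.

[BGS] W. Ballmann, M. Gromov, V. Schroeder, *Manifolds of nonpositive curvature*, Birkhäuser, 1985.

[BH] M. Bridson, A. Haefliger, *Metric spaces of non-positive curvature*, Springer, 1999.

[Bow] B. Bowditch, Geometrical finiteness with variable negative curvature, *Duke Math. J.* 77 (1995).

[BP] B. Baumslag, S. Pride, Groups with two more generators than relators, *J. London Math. Soc.* 17 (1978).

[BrF] E. Breuillard, K. Fujiwara, On the joint spectral radius for isometries of non-positively curved spaces and uniform growth, *Ann. Inst. Fourier* 71 (2021); arXiv:1804.00748.

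[Bro] S. Brown, CAT(−1) metrics on small cancellation groups, arXiv:1607.02580.

[But] J. O. Button, Minimal dimension faithful linear representations of common finitely presented groups, arXiv:1610.03712.

[CM] D. Calegari, J. Maher, Statistics and compression of scl, *Ergodic Theory Dynam. Systems* 35 (2015).

[Gou] S. Gouëzel, Exponential bounds for random walks on hyperbolic spaces without moment conditions, arXiv:2102.01408.

[Gro] M. Gromov, *Asymptotic invariants of infinite groups*, Cambridge University Press, 1993.

[Heu] N. Heuer, Gaps in scl for amalgamated free products and RAAGs, *Geom. Funct. Anal.* 29 (2019).

[KL] G. Kozma, A. Lubotzky, Linear representations of random groups, *Bull. Math. Sci.* 9 (2019); arXiv:1810.01529.

[MT] J. Maher, G. Tiozzo, Random walks on weakly hyperbolic groups, *J. Reine Angew. Math.* 742 (2018).

[Ols] A. Olshanskii, On residualing homomorphisms and $G$-subgroups of hyperbolic groups, *Internat. J. Algebra Comput.* 3 (1993).

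[Sco] G. P. Scott, Compact submanifolds of 3-manifolds, *J. London Math. Soc.* 7 (1973).

[Ser] J.-P. Serre, *Trees*, Springer, 1980.

[Wil] G. Wilkes, Virtually abelian quotients of random groups, arXiv:1902.02152.

[WZ] H. Wilton, P. Zalesskii, Profinite properties of graph manifolds, *Geom. Dedicata* 147 (2010).
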